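# Balancing random measures on the line: a short proof by horizontal slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Last, Tang and Thorisson proved that an explicit first-passage rule transports a stationary random measure on $\mathbb R$ onto any mutually singular, jointly stationary and ergodic one of the same intensity. We give a short, self-contained proof that allows arbitrary atoms in both measures. It uses only elementary measure theory. We also identify one degenerate case, possible only on an infinite underlying measure space, in which the published statement needs an extra condition.

## 1. Introduction

### The theorem

For locally finite measures $\xi,\eta$ on $\mathbb R$, $s\in\mathbb R$, $u\in[0,1]$ and Borel $C\subset\mathbb R$, put
$$
\tau^u(s)=\inf\{t>s:\ u\,\xi\{s\}+\xi(s,t)\le\eta[s,t]\},\qquad
K(s,C)=\int_0^1\mathbf 1\{\tau^u(s)\in C\}\,du,
$$
where $\inf\emptyset=\infty$. We say that $K$ **balances** $\xi$ and $\eta$ if the two remainders
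$$
\xi_\infty(ds)=\bigl(1-K(s,\mathbb R)\bigr)\,\xi(ds),\qquad
\eta_\infty=\eta-\int K(s,\cdot)\,\xi(ds)
$$
vanish. If $\xi$ is diffuse, every $\tau^u$ equals
$$
\tau(s)=\inf\{t>s:\ \xi[s,t]\le\eta[s,t]\}.
$$
Balancing then means that $\tau<\infty$ $\xi$-a.e. and that $\eta$ is the image of $\xi$ under $\tau$.

Now let $\xi,\eta$ be jointly stationary random measures on a $\sigma$-finite measure space $(\Omega,\mathcal F,\mathbb P)$ with integral $\mathbb E$. An *invariant event* is one of the form $\{(\xi,\eta)\in B\}$, with $B$ measurable and shift-invariant. Write $I=[0,1)$ and assume that
$$
\mathbb E[\mathbf 1_A\,\xi(I)]=\mathbb E[\mathbf 1_A\,\eta(I)]<\infty
\quad\text{for every invariant event }A. \tag{1}
$$
In the ergodic case, (1) just says that the intensities are equal and finite.

**Theorem.** *Let $\xi$ and $\eta$ be jointly stationary, mutually singular random measures satisfying (1).*

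*(a) If $\mathbb P$ is a probability measure, then $K$ balances $\xi$ and $\eta$ almost surely.*

*(b) For general $\mathbb P$, $K$ balances $\xi$ and $\eta$ almost everywhere outside the event $\{0<\xi(\mathbb R)<\infty\}$.*

*In particular, when $\xi$ is diffuse, these conclusions hold for the allocation $\tau$.*

This is the main result of Last, Tang and Thorisson [LTT]. It covers their Theorem 1.1 (diffuse $\xi$), their Theorem 3.2 (general $\xi$), and the non-ergodic version indicated in their Remark 2.1. Part (b) covers their Brownian applications, where the source has infinite total mass.

The event excluded in (b) is not mentioned in [LTT], but the conclusion can fail on it. Section 4 gives a counterexample and determines exactly when balancing holds there.

### Previous proofs

The rule goes back to Liggett's extra head scheme [L]. Last, Mörters and Thorisson [LMT, Theorem 5.1] treated the case where both measures are diffuse. Their proof uses an analytic lemma, which rests on three further lemmas, followed by Palm calculus.

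The proof in [LTT] reduces the general case to that theorem through six more lemmas. It stretches each atom into an interval, compares first-passage times before and after stretching, and restores stationarity by length-biasing and a random shift. I know of no simpler proof of the full theorem in the literature. The results of [HK, LT] hold in $\mathbb R^d$, but concern other transport rules.

The closest deterministic result is Juillet's *excursion coupling* of two probability measures [J], recently used in [K]. It pairs consecutive crossings of horizontal lines by the difference of the distribution functions. Juillet's construction relies on the crossing formula of Bertoin and Yor [BY, Theorem 1]. That formula is proved by discarding exceptional levels, comparing two change-of-variables formulas, and applying a monotone class argument.

### What is new

We use the horizontal slicing of [J], and a subdivision argument in the tradition of Banach's indicatrix theorem [B]. The treatment of unmatched mass in Section 3 follows ideas of [HPPS, LMT].

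The main simplification is the identification of the marginals. Let $\alpha$ and $\beta$ be the measures formed by the left and right endpoints of the slices. One elementary formula, (3) below, gives both
$$
\alpha\le\xi\qquad\text{and}\qquad \xi-\alpha=\eta-\beta .
$$
Mutual singularity then forces $\alpha=\xi$ and $\beta=\eta$. We also choose a lower semicontinuous distribution function, so that all slices are open intervals, whether or not there are atoms.

The result is a proof with a single lemma. It does not use the diffuse case, the Bertoin–Yor formula, a time change, Palm measures or an ergodic theorem. Routine measurability checks are in the appendix.

## 2. A deterministic lemma

**Lemma.** *Let $\xi,\eta$ be mutually singular, locally finite measures on $\mathbb R$. Then $\eta_\infty$ is a nonnegative measure. If $\eta_\infty\ne0$, the support of $\xi_\infty$ is bounded below.*

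**Proof.** Choose $f:\mathbb R\to\mathbb R$ such that
$$
f(t)-f(s)=\xi[s,t)-\eta(s,t],\qquad s\le t. \tag{2}
$$
This $f$ is a left-continuous nondecreasing function minus a right-continuous nondecreasing function. It is therefore lower semicontinuous.

For each $y\in\mathbb R$, the open set $\{f>y\}$ is a disjoint union of open intervals $(s,t)$, with $-\infty\le s<t\le\infty$. Call these the *slices at level $y$*, and identify each with its pair of endpoints. Define a measure on such pairs by
$$
\Pi(B)=\int_{\mathbb R}\#\{\text{slices at level $y$ that belong to }B\}\,dy .
$$
For Borel $C\subset\mathbb R$, let $\alpha(C)=\Pi\{s\in C\}$ and $\beta(C)=\Pi\{t\in C\}$.

**Step 1: $\alpha=\xi$ and $\beta=\eta$.**

Let $a<b$ and $m=\min_{[a,b]}f$. There is a slice at level $y$ containing $b$ but not all of $[a,b]$ exactly when $m\le y<f(b)$, and it is then unique. The same holds with the roles of $a$ and $b$ exchanged. Hence
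$$
\Pi\{a\le s<b<t\}=f(b)-m,\qquad \Pi\{s<a<t\le b\}=f(a)-m. \tag{3}
$$

By (2), the first quantity is at most $\xi[a,b)$. Divide $[a,b)$ into $n$ equal half-open cells and apply this bound to each cell. A slice that starts in a cell and is longer than that cell contains the cell's right endpoint. Summing over the cells therefore gives
$$
\Pi\{a\le s<b,\ t-s>(b-a)/n\}\le\xi[a,b).
$$
Letting $n\to\infty$ yields $\alpha[a,b)\le\xi[a,b)$ for all $a<b$. Thus $\alpha\le\xi$.

In particular, $\Pi\{a\le s<t\le b\}$ is finite. Adding it to the two quantities in (3) gives $\alpha[a,b)$ and $\beta(a,b]$, respectively. So $\beta$ is locally finite, and
$$
\alpha[a,b)-\beta(a,b]=f(b)-f(a)=\xi[a,b)-\eta(a,b].
$$
Taking $a,b$ outside the countable set of atoms of $\xi$, we conclude that
$$
\xi-\alpha=\eta-\beta.
$$
This is a nonnegative measure dominated by both $\xi$ and $\eta$. By mutual singularity it is zero.

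**Step 2: on $\{s>-\infty\}$, $\Pi$ is the image of $\xi(ds)\,du$ under $(s,u)\mapsto(s,\tau^u(s))$.**

The atoms of $\eta$ form a null set for $\xi=\alpha$, so we need only consider $s$ with $\eta\{s\}=0$. For these, (2) gives
$$
\tau^u(s)=\inf\{t>s:\ f(t)\le f(s)+(1-u)\xi\{s\}\}. \tag{4}
$$
A slice at level $y$ that starts at $s$ ends at $\inf\{t>s:f(t)\le y\}$. Its level satisfies
$$
f(s)\le y\le f(s+)=f(s)+\xi\{s\}.
$$

- If $\xi\{s\}=0$, then $y=f(s)$, and the slice ends at $\tau^u(s)$, which does not depend on $u$. Since the first marginal of $\Pi$ is $\xi$, this proves the claim over the non-atoms of $\xi$.
- If $\xi\{s\}>0$, exactly one slice starts at $s$ at each level $y=f(s)+(1-u)\xi\{s\}$ with $0<u\le1$. By (4) it ends at $\tau^u(s)$. Since $|dy|=\xi\{s\}\,du$, this proves the claim over each atom of $\xi$.

**Step 3: the remainders.**

Steps 1 and 2 show that the remainders come from the slices that are half-lines:
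$$
\xi_\infty(C)=\Pi\{s\in C,\ t=\infty\},\qquad
\eta_\infty(C)=\Pi\{s=-\infty,\ t\in C\}. \tag{5}
$$
In particular, $\eta_\infty\ge0$.

If $\eta_\infty\neq0$, fix a slice $(-\infty,t_0)$ with $t_0\in\mathbb R$. Then $f(s)>f(t_0)$ for every real $s<t_0$. A slice $(s,\infty)$ starting at such an $s$ would contain $t_0$ and give $f(t_0)>f(s)$, which is impossible. So $\xi_\infty$ is carried by $[t_0,\infty)$. ∎

## 3. Proof of the Theorem

The random measure $\pi(ds,dt)=\xi(ds)K(s,dt)$ on $\mathbb R^2$ is a shift-equivariant function of $(\xi,\eta)$. Its marginals are $\xi-\xi_\infty$ and $\eta-\eta_\infty$. For an invariant event $A$, stationarity gives the usual mass transport identity:
$$
\begin{aligned}
\mathbb E[\mathbf 1_A\pi(I\times\mathbb R)]
&=\sum_{n\in\mathbb Z}\mathbb E[\mathbf 1_A\pi(I\times(I+n))]\\
&=\sum_{n\in\mathbb Z}\mathbb E[\mathbf 1_A\pi((I-n)\times I)]
=\mathbb E[\mathbf 1_A\pi(\mathbb R\times I)].
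\end{aligned}
$$
Subtracting this from (1), we obtain
$$
\mathbb E[\mathbf 1_A\,\xi_\infty(I)]=\mathbb E[\mathbf 1_A\,\eta_\infty(I)].
$$
The same holds for every translate of $I$. Both remainders are nonnegative, so taking $A=\{\xi_\infty=0\}$ and then $A=\{\eta_\infty=0\}$ shows that
$$
\xi_\infty=0\iff\eta_\infty=0\qquad\text{almost everywhere.} \tag{6}
$$

Thus $K$ balances $\xi$ and $\eta$ almost everywhere outside
$$
D=\{\xi_\infty\ne0,\ \eta_\infty\ne0\}.
$$
On $D$, the Lemma shows that $Z=\inf\operatorname{supp}\xi_\infty$ is a real number. The events $D_n=D\cap\{Z\in I+n\}$, $n\in\mathbb Z$, partition $D$, and by stationarity they all have the same measure. If $\mathbb P$ is a probability measure, this forces $\mathbb P(D)=0$. This proves (a).

For general $\mathbb P$ and each $k\in\mathbb Z$, stationarity gives
$$
\mathbb E[\mathbf 1_{D_k}\xi(\mathbb R)]
=\sum_n\mathbb E[\mathbf 1_{D_k}\xi(I+n)]
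=\sum_n\mathbb E[\mathbf 1_{D_{k-n}}\xi(I)]
\le\mathbb E\,\xi(I)<\infty.
$$
Since $\xi\neq0$ on $D$, we get $0<\xi(\mathbb R)<\infty$ almost everywhere on $D$. This proves (b). ∎

## 4. The excluded case

This section is not needed for the proof above.

**Example.** Let $\Omega=\mathbb R$, with Lebesgue measure and the translation flow. This is a $\sigma$-finite, stationary and ergodic system, as allowed in [LTT, Section 2]. Let $\xi(\omega)$ be Lebesgue measure on $[1,2]-\omega$, and let $\eta(\omega)$ be Lebesgue measure on $[0,1]-\omega$.

These random measures are jointly stationary, diffuse and mutually singular, and both have intensity $1$. But all of $\eta$ lies to the left of $\xi$, so $\tau=\infty$ $\xi$-a.e. The exclusion in (b) therefore cannot simply be dropped.

**Proposition.** *Under the hypotheses of the Theorem, almost everywhere on $\{\xi(\mathbb R)<\infty\}$, $K$ balances $\xi$ and $\eta$ if and only if*
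$$
\eta(-\infty,t]\le\xi(-\infty,t]\qquad\text{for all }t\in\mathbb R. \tag{7}
$$

**Proof.** Condition (7) is necessary because $K$ never moves mass to the left.

Conversely, assume (7) and take $f(t)=\xi(-\infty,t)-\eta(-\infty,t]$. By (7), all one-sided limits of $f$ are nonnegative. As $\xi$ and $\eta$ have no common atom, $f(t)$ equals $f(t-)$ or $f(t+)$, so $f\ge0$. Also $f(t)\to0$ as $t\to-\infty$.

A slice $(-\infty,t)$ with $t\in\mathbb R$ can therefore occur only at level $0$. By (5), $\eta_\infty=0$, and (6) finishes the proof. ∎

## Appendix: measurability

**The measure $\Pi$.** For rational $q$ and $y<f(q)$, the endpoints of the slice at level $y$ containing $q$ are monotone functions of $y$. Enumerate the rationals and count each slice at the first rational it contains. This writes the integrand defining $\Pi(B)$ as a countable sum of Borel functions of $y$.

**The kernel $K$.** Normalize $f(0)=0$ and put $h=f(s)+(1-u)\xi\{s\}+\eta\{s\}$. By (2), $\tau^u(s)<x$ if and only if $\min_{[p,q]}f\le h$ for some rationals $s<p<q<x$. Since $f$ is continuous from at least one side at every point, this minimum equals the infimum over $[p,q]\cap\mathbb Q$. Hence $\tau^u(s)$ is jointly measurable in $(\xi,\eta,s,u)$. Measurability of $K$, $\pi$, $\xi_\infty$, $\eta_\infty$ and $Z$ follows.

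**Flows.** In [LTT], ergodicity is defined through a measurable flow $(\theta_t)$ on $\Omega$. An invariant event $A$ in our sense agrees almost everywhere with the flow-invariant event $\{\omega:\theta_t\omega\in A\text{ for Lebesgue-a.e. }t\}$. Under their hypotheses, $A$ is therefore null or conull, and equality of the finite intensities gives (1).
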